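\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{Step #1:}}\ }

\begin{document}

\title[Simplifying indefinite fibrations over arbitrary surfaces]{Simplifying indefinite fibrations relative to the boundary and over arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm which removes all double points from the round image of an indefinite fibration over the disk, by a homotopy fixing the boundary and at a linear cost. It strengthens the simplification theorem of Baykur and Saeki, bounds the genus of the resulting simplified broken Lefschetz fibrations and trisections, and shows that every open book on the boundary of a compact oriented $4$--manifold is induced by a simplified relative trisection map, as asked by Saeki. We then prove an analogue of Stallings' fibration theorem: a map from a closed $4$--manifold to a surface of positive genus can be simplified, after connected sums with $S^2\times S^2$, exactly when it is surjective on fundamental groups with finitely generated kernel. The connected sums cannot be omitted for any base of positive genus.
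\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \emph{indefinite fibration} on a compact oriented $4$--manifold is a map to an oriented surface whose singularities are indefinite folds, indefinite cusps and Lefschetz points. The folds and cusps make up a closed $1$--manifold, the \emph{round locus}. When there are no cusps, one speaks of a \emph{broken Lefschetz fibration} \cite{ADK}. Baykur and Saeki \cite{BS1} gave an algorithm which homotopes any indefinite fibration of a closed $4$--manifold over $S^2$ to a \emph{simplified} one, whose fibers are connected and whose round locus is a single circle with embedded image.

Their algorithm removes the double points of the round image by swinging fold arcs over both poles of $S^2$. It leaves three matters open:
\begin{itemize}
\item whether the double points can be removed relative to a boundary,
\item how large the genus of the simplified fibration has to be,
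\item which maps to other surfaces can be simplified.
\end{itemize}
We address all three by a different method. Our first main result is a relative and effective form of their theorem.

\begin{thm}\label{A}
Let $X$ be a compact connected oriented $4$--manifold with non-empty boundary. Any choice of open books on the components of $\partial X$, with connected pages and possibly empty bindings, is induced by an outward-directed broken Lefschetz fibration $X\to D^2$ with embedded round image.

Moreover, an explicit algorithm homotopes, relative to $\partial X$, any fiber-connected indefinite fibration $X\to D^2$ with $\ell$ round locus components and $c$ double points to such a fibration with at most $3c+2\ell+2$ round locus components.
\end{thm}

Over the disk, \cite[Theorem~4.1]{BS1} and \cite{Sa2} yield a directed round image which is only immersed. Over the sphere we recover the existence of simplified fibrations in every homotopy class, now with a bound on the genus.

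\begin{thm}\label{B}
Let $f\colon X\to S^2$ be a fiber-connected indefinite fibration on a closed oriented $4$--manifold, with $\ell$ round locus components, $c$ double points, and a regular fiber of genus $g_0$. An explicit algorithm homotopes $f$ to a simplified broken Lefschetz fibration of genus at most $g_0+3c+2\ell+2$. If $f$ is directed, with highest fiber genus $g_1$, the genus can be taken to be $g_1+c+2$.
\end{thm}

The linear growth of the first bound is optimal in each of $g_0$, $\ell$ and $c$; see Remark~\ref{optimal}. Theorems~\ref{A} and~\ref{B} are proved in sharper forms as Theorems~\ref{disk}, \ref{sphere} and~\ref{openbook}.

Over a closed surface $\Sigma$ of any genus, we call a fiber-connected broken Lefschetz fibration \emph{simplified} if its round locus is empty, or is one circle with embedded image whose lower genus side is a disk free of Lefschetz values. For $\Sigma=S^2$ this is the usual notion. Given $f\colon X\to\Sigma$, let $f_m$ be its composite with the collapsing map $X\,\#\,m(S^2\times S^2)\to X$. Our next result is a $4$--dimensional counterpart of Stallings' fibration theorem \cite{St}.

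\begin{thm}\label{C}
Let $f\colon X\to\Sigma$ be a map from a closed connected oriented $4$--manifold to a closed connected oriented surface of positive genus. Then $f_m$ is homotopic to a simplified broken Lefschetz fibration for some $m\ge0$ if and only if $f_*\colon\pi_1(X)\to\pi_1(\Sigma)$ is surjective and has finitely generated kernel.
\end{thm}

For $\Sigma=S^2$ the condition on $f_*$ always holds, and $m=0$ suffices. One would like to have $m=0$ in general. This fails for every other base, and for large genus it fails even if one only asks for connected fibers and embedded round image.

\begin{thm}\label{D}
Let $\Sigma$ be the closed oriented surface of genus $h\ge1$.
\begin{enumerate}
\item The natural map $(\Sigma\times S^2)\,\#\,\CP\to\Sigma$ is an isomorphism on $\pi_1$, but it is not homotopic to a simplified broken Lefschetz fibration.
\item There is a map $f\colon X\to\Sigma$, with $f_*$ surjective and $\ker f_*$ finite, such that $f_m$ is not homotopic to a fiber-connected indefinite fibration with embedded round image for any $m<2h/3-C$. Here $C$ is an absolute constant.
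\end{enumerate}
\end{thm}

In the last section we turn to trisections \cite{GK3}. Saeki \cite[\S3]{Sa2} recently constructed relative trisection maps inducing arbitrary open books, and left open whether they can be simplified. We show that they can.

\begin{thm}\label{E}
Any open books on $\partial X$ as in Theorem~\ref{A} are induced by a simplified relative trisection map. If a closed $4$--manifold has a $(g,k)$--trisection map with $c$ double points, then it has a simplified $(g+3c+3,\,k+c+1)$--trisection.
\end{thm}

The idea behind these results is short. Surgery on a suitable circle in $X$ smooths a double point of the round image. Adding a fold circle around the whole base diagram amounts to a connected sum with $S^1\times S^3$. If we add one such fold circle for each double point, and let each surgery circle run once over its own summand, the two operations cancel and we are back on $X$. Our homotopies thus come from canceling $5$--dimensional handles, and are not presented as sequences of the elementary moves of \cite{BS1}. Over other bases we omit the summands, and each surgery costs one $S^2\times S^2$.

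Several ingredients come from earlier work. We use a number of the moves of \cite{BS1}, which build on \cite{B1,B2,L,W1}. Connected sums with $S^1\times S^3$ are realized by a fold circle in \cite{BS2}, and fiberwise connected sums appear in \cite{P,B1}. Our auxiliary fibration on $S^1\times B^3$ is part of the fibration on $S^4$ in \cite{ADK}, which Gay and Kirby \cite[\S3]{GK1} had already used to make up for a missing section.

For closed manifolds over $S^2$, embedded round images were also obtained through contact topology in \cite{GK1,L,AK}. Another approach to double points is in \cite[\S3]{W2}, and higher even dimensions are treated in \cite{Sa1}. Etnyre and Fuller \cite{EF} used surgery on a circle to produce achiral Lefschetz fibrations over $S^2$. Homotopy theoretic analogues of Stallings' theorem in dimension four can be found in \cite{Hi}.

\section{Preliminaries}

All manifolds are smooth and oriented. We write $D$ for the unit disk in $\mathbb{C}$.

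\subsection{Indefinite fibrations and base diagrams} \

Let $X$ and $\Sigma$ be compact and connected, of dimensions four and two. The singularities of an indefinite fibration $f\colon X\to\Sigma$ are modeled on
\[(t,\,x_1^2+x_2^2-y^2),\qquad (t,\,x_1^3+tx_1+x_2^2-y^2),\qquad z_1z_2\]
(folds, cusps and Lefschetz points), the last in orientation preserving complex coordinates. We assume that $f$ is injective on its singular set except at transverse double points of fold arcs. The image of the round locus is the \emph{round image}, and the components of its complement are the \emph{regions}.

If $\Sigma$ has boundary, then $X$ may have corners, and $\partial X$ is the union of $f^{-1}(\partial\Sigma)$ and a possibly empty horizontal part. These fiber over $\partial\Sigma$ and over $\Sigma$, and $f$ is a submersion near $\partial X$. For $\Sigma=D$ this is an open book on $\partial X$, whose binding is empty if the fibers are closed. Since $D$ is convex, \emph{two maps $X\to D$ which agree on $\partial X$ are homotopic relative to $\partial X$}.

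Crossing a fold arc from its \emph{lower side} to its \emph{higher side} adds a tube to the fiber, through a $3$--dimensional $1$--handle. An embedded circle in a disk is \emph{outward} if its inside is the higher side, and \emph{inward} otherwise. The map is \emph{fiber-connected} if all fibers are connected. It is \emph{outward-directed}, or just \emph{directed}, if the round image lies in a disk whose rays cross it transversely, always from the higher side to the lower side. The \emph{genus} of a simplified fibration is its highest fiber genus.

At a double point of a fiber-connected fibration, the four quadrants have fiber genera $g$, $g+1$, $g+1$, $g+2$. The \emph{Seifert smoothing} joins the two middle quadrants. Smoothing all double points yields disjoint \emph{Seifert circles}, each with a higher and a lower side. A \emph{peak} is a region lying on the higher side of every fold arc in its boundary.

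For a fiber-connected $f\colon X\to D$, we denote by $\ell$ the number of round locus components, by $c$ the number of double points, by $s$ the number of outward Seifert circles, and by $p\ge1$ the number of peaks. Each smoothing changes the number of curves by one. The outer boundary of a peak not containing $\partial D$ is an outward Seifert circle. Hence
\begin{equation}\label{count}
s\le c+\ell,\qquad p\le s+1 .
\end{equation}
If $f$ is outward-directed, then $p=1$, the Seifert circles are concentric and outward, and $s$ is the difference between the highest and lowest fiber genera.

\subsection{Known moves and existence results} \

The following changes of the base diagram can always be realized by homotopies \cite[\S3 and \S4]{BS1}, also when the fibers have boundary \cite[Remark~4.5]{BS1}. They preserve fiber-connectedness.

\begin{itemize}
\item[(M1)] A cusp can be traded for a Lefschetz value on its higher side (\emph{unsink}). A Lefschetz value can be moved from the lower to the higher side of a fold arc (\emph{push}).
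\item[(M2)] Two fold arcs facing each other across their common lower side can be pushed through each other, creating a bigon on the higher side of both ($\mathrm{R2}^0$).
\item[(M3)] A \emph{kink}, that is, a small loop of a fold arc whose inside is its lower side and contains no singular values, can be removed. This creates two Lefschetz values on the higher side. (It is a flip, an $\mathrm{R2}_2$ move and two unsinks; see Step~2 in the proof of \cite[Theorem~4.2]{BS1}.)
\item[(M4)] Suppose that the singular values in a disk $B$ form concentric inward circles. They can be moved so as to bound disjoint disks. If the singular values in $B$ form one or more inward circles bounding disjoint disks, and the fibers over $\partial B$ are connected, then these can be merged into a single outward circle and some Lefschetz values. Afterwards all fibers over $B$ are connected. (These are the two halves of the proof of \cite[Proposition~4.4]{BS1}.)
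\item[(M5)] An inward circle enclosing no singular values can be turned into an outward circle with four cusps (\emph{flip and slip}). A Lefschetz value can be turned into a small outward circle with three cusps (\emph{wrinkle}).
\end{itemize}

We also use two existence results.

\begin{itemize}
\item[(E1)] (Gay--Kirby \cite[Theorem~1.1]{GK2}.) Let $f\colon X\to\Sigma$ be surjective on $\pi_1$, and suppose that it restricts to a fibration $\partial X\to\partial\Sigma$ with connected fibers; the boundaries may be empty. Then $f$ is homotopic relative to $\partial X$ to a fiber-connected indefinite fibration.
\item[(E2)] (Saeki \cite[Theorem~3.1]{Sa2}.) If $\partial X$ is non-empty and connected, every open book on it with connected pages is induced by an outward-directed indefinite fibration $X\to D$. Such a fibration is necessarily fiber-connected.
\end{itemize}

\section{Surgeries of indefinite fibrations and base diagram moves}

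In this section we describe some surgeries which preserve the class of indefinite fibrations, and then combine them so that they cancel. Sections are always smooth, so they miss the singular points. We take them away from the horizontal boundary.

\subsection{Tubes, bands and sweeps} \

Let $U\subset\Sigma$ be open, and let $u\colon U\to(-\infty,1)$ have $0$ as a regular value. Put
\[V_u=\{(z,x,y)\in U\times\R^2\times\R \,:\, |x|\le1,\ |x|^2-y^2=u(z)\},\]
oriented as a hypersurface. The projection to $U$ has indefinite folds over $\{u=0\}$. Its fiber is an annulus where $u>0$, and a pair of disks where $u<0$.

A \emph{tube chart} for $f$ is an orientation and fiber preserving embedding $V_u\to X$. After rescaling, the local model gives a tube chart around every fold point. We call its two local sections $\{x=0,\ \pm y>0\}$ over the lower side the \emph{feet} of the fold. Two disjoint sections over $U$, with suitably oriented trivializations of their fiberwise tubular neighborhoods, also give a tube chart, for any choice of $u<0$.

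Near $|x|=1$, the coordinates $(z,x,\mathrm{sign}\,y)$ on $V_u$ do not involve $u$. So if $u'=u$ outside a compact subset of $U$, we can cut out $V_u$ and glue in $V_{u'}$. This yields an indefinite fibration on a new manifold. When the chart comes from two sections and $\{u'\ge0\}=P$, we say that we \emph{tube over $P$} along these sections. Each fiber over $\Int P$ then gains a tube.

\begin{lem}\label{trace}
Let $u_t$, $0\le t\le1$, be a generic increasing family with $u_0=u$, constant outside a compact subset of $U\cap\Int\Sigma$. Suppose that $\{u_t\ge0\}$ grows by isotopies and by attaching $0$-- and $1$--handles. Then the manifolds obtained for $t=0$ and $t=1$ are related by a cobordism over which the maps to $\Sigma$ extend, and which has one $(j+1)$--handle for each $j$--handle.

The belt sphere of a resulting $1$--handle is $\{y=0\}$. The attaching circle of a resulting $2$--handle is $\{x=0\}$ over the core arc of the corresponding $1$--handle.
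\end{lem}

\begin{proof}
The cobordism is the union of the manifolds obtained for all $t$. The function $t$ is critical only where $x=y=0$ and $u_t$ has a critical point on its zero level. There we can write $u_t(z)=t-t_0+q(z)$, with $q=-z_1^2-z_2^2$ for a $0$--handle and $q=z_1^2-z_2^2$ for a $1$--handle. Then $t-t_0=|x|^2-y^2-q(z)$, and the claims follow.
\end{proof}

In particular, tubing a connected manifold over a disk is a connected sum with $S^1\times S^3$. If no handles occur, the cobordism is a product and the change is a homotopy.

\begin{lem}[Band]\label{band}
Let $\gamma$ be an embedded arc which joins two fold values, arrives at both transversely from the lower side, and otherwise consists of regular values. Let $\sigma_\pm$ be disjoint lifts of its interior which agree with the feet near both ends, and let $\kappa\subset X$ be the circle formed by their closures.

Then surgery on $\kappa$, with either framing, gives an indefinite fibration whose round image is the band sum of the old one along $\gamma$. The band belongs to the higher side, and the maps to $\Sigma$ extend over the trace of the surgery.
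\end{lem}

\begin{proof}
Take tube charts at the two ends, with $y>0$ on $\sigma_+$. Extend $\sigma_\pm$ over a thin neighborhood of $\gamma$, and extend the $x$--coordinates to fiberwise tubular neighborhoods of them. This is possible because the orientation convention makes the coordinates at the two ends compatible. Extending $u$ by a negative function, we get one tube chart over a neighborhood of $\gamma$. Now add the band to $\{u\ge0\}$ and apply Lemma~\ref{trace}. A full twist of the $x$--coordinates along $\sigma_+$ changes the framing of $\kappa$ by the generator of $\pi_1(SO(3))$.
\end{proof}

If the fibers over $\gamma$ are connected, such lifts exist. We can moreover let $\sigma_+$ traverse any loop in a fiber, since two paths in the $3$--manifold over $\gamma$ are generically disjoint.

\begin{lem}[Sweep]\label{sweep}
Let $B$ be a disk whose boundary consists of regular values, and let $\delta$ be a section defined over a neighborhood of $B$, or over a larger set. Let $\gamma$ be an arc of regular values with connected fibers, running outside $B$ from the lower side of a fold arc to $\partial B$.

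Then a homotopy pushes this fold arc along $\gamma$ and across $B$, leaving the rest of the base diagram unchanged. The new map still has a section over the domain of $\delta$.
\end{lem}

\begin{proof}
Take two parallel copies of $\delta$ over $B$. Join them to the feet by disjoint lifts of $\gamma$ which miss $\delta$. As above, this extends the tube chart at the fold over a neighborhood of $\gamma\cup B$, away from $\delta$. Enlarge $\{u\ge0\}$ by an isotopy so that it contains $\gamma\cup B$, and apply Lemma~\ref{trace}.
\end{proof}

\subsection{Partial sections} \

A fibration over the disk need not have a section, but the obstructions can be confined to the peaks.

\begin{lem}\label{section}
Let $f\colon X\to D$ be a fiber-connected indefinite fibration. There are disks $D_1,\dots,D_p\subset\Int D$ of regular values, one in each peak, such that $f$ has a section over a neighborhood of $P=D\setminus\bigcup\Int D_i$.
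\end{lem}

\begin{proof}
Choose a finite graph containing $\partial D$ and all singular values, whose complement consists of open disks. Include the double points, cusps and Lefschetz values among its vertices. Over an open edge, the regular points of $f$ form a bundle with connected fibers; for a fold edge, this holds because the fibers on the lower side are connected. So local sections at the vertices extend along the edges, and then to a neighborhood of the graph. We thus have a section outside finitely many disks of regular values, which we call \emph{holes}.

A hole can be moved across a fold arc from the lower to the higher side. To see this, enlarge it to a disk $B$ which is bisected by the fold arc and contains no other singular values. Over $B$, the map is the product of an interval with a Morse function having one critical point, of index $1$. Removing the stable and unstable manifolds leaves a trivial bundle over $B$.

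Over the lower half of $\partial B$, the stable manifolds form curves in a $3$--manifold. After a perturbation the section misses them, so it lies in the trivial bundle there, and also slightly beyond the fold arc. It therefore extends over the lower half of $B$ together with a thin strip on the higher side. What remains of $B$ is a hole on the higher side.

Each such move raises the fiber genus over the hole, so every hole eventually reaches a peak. Join the holes in each peak into one along arcs, and add a hole to any peak that has none.
\end{proof}

\subsection{Smoothing all double points} \

\begin{prop}\label{smoothing}
A fiber-connected indefinite fibration $f\colon X\to D$ is homotopic, relative to $\partial X$, to an indefinite fibration whose base diagram consists of
\begin{enumerate}
\item the Seifert circles of $f$, with one kink for each double point of $f$, and with the cusps and Lefschetz values of $f$,
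\item $p$ small inward circles $\partial D_i$, one in each peak, enclosing no singular values,
\item $c+p$ concentric outward circles, lying outside a disk $D_0$ which contains \textup{(1)} and \textup{(2)}.
\end{enumerate}
The fibers are connected outside the disks $D_i$, and there is a section over $D_0$.
\end{prop}

\begin{proof}
Take $D_i$, $P$ and a section $\sigma$ from Lemma~\ref{section}. After an isotopy of $D$, all singular values lie in the interior of $D_0=\{|z|\le1/3\}$, and the $D_i$ are disjoint from the annulus $A=\{|z|\ge1/4\}$. Then $P$ is obtained from $A$ by attaching $p-1$ bands, with core arcs $\gamma_1,\dots,\gamma_{p-1}$. Put $N=c+p-1$.

\step{1} \emph{An auxiliary fibration.}
The ball $B^3$ is the union of an unknotted solid torus $\{(v,w): v\in S^1,\ |w|\le1/2\}$ and a compression body, whose $2$--handle is attached along $S^1\times\{1/2\}$. The function $w$ therefore extends to $\psi\colon B^3\to D$, with $\psi=1$ on $\partial B^3$, such that on the compression body $|\psi|\geq 1/2$ is a Morse function with one critical point, of index $2$. Consider
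\[Y=S^1\times B^3\to D,\qquad (e^{it},a)\mapsto e^{it}\psi(a).\]
This map has one outward fold circle, with spheres as fibers outside it. Over $\{|z|\le1/2\}$ it is a trivial torus bundle, with fiber coordinates $(e^{it},v)$.

Choose an arc $\lambda\colon[1/4,1]\to B^3$ of regular points of $|\psi|$, with $|\psi(\lambda(r))|=r$, on which $v$ is constant inside the solid torus. Then $S^1\times\lambda$ is a section $\tau$ over $A$. Within the trivial bundle, $\tau$ misses all points whose $v$--coordinate lies in some interval $J$.

Tube $N$ times over concentric disks of radii between $1/3$ and $1/2$, along constant sections with $v\in J$. We get a fibration on $Y_N=Y\,\#\,N(S^1\times S^3)$ with $N+1=c+p$ concentric outward circles. The belt spheres $S_1,\dots,S_N$ miss $\tau$.

Over $D_0$ this fibration is a product $D_0\times F_N$, and $S_j$ meets it in $D_0\times b_j$. The curves $b_j\subset F_N$ are disjoint and have connected complement. Choose a constant section $\delta=D_0\times\{q\}$ missing $\tau$ and all $S_j$. Extend $\tau$ over $P$, away from $\delta$, so that along $\gamma_j$ it crosses $b_j$ once and misses the other $b_i$.

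\step{2} \emph{Joining $X$ and $Y_N$.}
First tube $X\sqcup Y_N$ over $A$ only, along $\sigma$ and $\tau$. This glues $Y_N$ to $X$ along solid torus neighborhoods $S^1\times D^2$ of the boundary circles $\sigma(\partial D)$ and $\tau(\partial D)=S^1\times\{\mathrm{pt}\}$, respecting the $S^1$--coordinate. Attaching $S^1\times B^3$ in this way just adds a collar to the solid torus. So the result is $X\,\#\,N(S^1\times S^3)$, with belt spheres $S_j$ and with the same map on the boundary as $f$.

Now enlarge the tubed set from $A$ to $P$. By Lemma~\ref{trace}, this is surgery on $p-1$ circles $\kappa_j$, each made of $\sigma(\gamma_j)$ and $\tau(\gamma_j)$. The circle $\kappa_j$ meets $S_j$ transversely once and misses the other spheres, so the corresponding $5$--dimensional handles cancel. We obtain $X\,\#\,c(S^1\times S^3)$, with belt spheres $S_p,\dots,S_N$.

The base diagram is now that of $f$ together with (2) and (3). A regular fiber over $P\cap D_0$ is the connected sum of the old fiber and $F_N$.

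\step{3} \emph{Removing the double points.}
Number the double points by $j=p,\dots,N$. At the $j$--th one, take coordinates in which the fold arcs are the axes and the lowest quadrant is the negative one. Let $\gamma_j$ be the segment from $(-\varepsilon,0)$ to $(0,-\varepsilon)$.

The fiber over $\gamma_j$ stays connected after removing $q$ and $b_p,\dots,b_N$. So we can choose the lifts in Lemma~\ref{band} to miss $\delta$, and so that the circle $\kappa_j$ meets $S_j$ transversely once and misses the other remaining spheres. Perform these $c$ surgeries. The handles cancel again, and we recover $X$, with the same map on the boundary.

The band sum along $\gamma_j$ leaves one arc which rounds off the lowest quadrant. The other arc bounds the highest quadrant, and has a small loop around the triangle cut off by $\gamma_j$. The inside of this loop is its lower side. So we have the Seifert smoothing with one kink. The section $\delta$ has not been touched.
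\end{proof}

\section{Simplifying indefinite fibrations over the disk and the sphere}

\subsection{Embedded directed round image over the disk} \

\begin{thm}\label{disk}
Every fiber-connected indefinite fibration $f\colon X\to D$ is homotopic, relative to $\partial X$, to a fiber-connected broken Lefschetz fibration whose round image consists of $s+c+p+1$ concentric outward circles, with all Lefschetz values in the innermost disk.
\end{thm}

By \eqref{count}, the number of circles is at most $3c+2\ell+2$.

\begin{proof}
Unsink all cusps and apply Proposition~\ref{smoothing}. In Steps 1 and 2 we treat each kink as part of its Seifert circle, and stay away from it. The section over $D_0$ makes Lemma~\ref{sweep} available. Its connectivity hypothesis holds because we never enter the disks $D_i$.

\step{1} For each inward Seifert circle, choose a disk inside it containing all the other singular values that it encloses, and sweep the circle across this disk. Now no inward circle encloses other singular values.

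\step{2} Take an outermost outward circle in $D_0$. All singular values in $D_0$ lying outside it are contained in a disk disjoint from it. Sweep it across this disk. Repeat inside this circle, and so on. At the end the $s$ outward Seifert circles are concentric, and all inward circles lie in the innermost disk.

\step{3} Remove the kinks by (M3), and push all Lefschetz values into the innermost disk. We reach the following base diagram:
\begin{itemize}
\item[$(\ast)$] There are $s+c+p$ concentric outward circles. The innermost disk contains all Lefschetz values and a non-empty family of inward circles, none of which encloses singular values. The fibers outside the inward circles are connected.
\end{itemize}

\step{4} Merge the inward circles into one outward circle by (M4), and push the Lefschetz values into it.
\end{proof}

\subsection{Connected round locus over the sphere} \

Let $X$ be closed and let $f\colon X\to S^2$ be a fiber-connected indefinite fibration. Choose a regular value $\infty$, with fiber of genus $g_0$. Identify the complement of a small disk around $\infty$ with $D$, and use it to define $s$ and $p$.

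\begin{thm}\label{sphere}
The map $f$ is homotopic to a simplified broken Lefschetz fibration of genus $g_0+s+c+p+1$.
\end{thm}

\begin{proof}
Carry out Steps 1--3 above over $D$, reaching $(\ast)$. The central region has fiber genus $g_0+s+c+p$. Seen from this region, the concentric circles are inward circles around $\infty$, enclosing no Lefschetz values. By (M4) we can move them so that they bound disjoint disks, and then merge them and the other inward circles into a single outward circle. Push all Lefschetz values into it. The fiber genus inside is one more than that of the central region.
\end{proof}

Theorem~\ref{B} follows from \eqref{count}. In the directed case we put $\infty$ on the lowest side, so that $p=1$ and $g_0+s=g_1$. By (E1), every map $X\to S^2$ is homotopic to a fibration to which the theorem applies.

\begin{rk}\label{optimal}
Cap off the fibration on $Y_n$ from the proof of Proposition~\ref{smoothing} with $D^2\times S^2$. This gives a fibration on $X_n=\#\,n(S^1\times S^3)$ with $g_0=0$, $\ell=n+1$ and $c=0$. The criss-cross braiding of \cite[\S3.3]{BS1} joins two adjacent circles at the cost of three double points. So $X_n$ also has a fiber-connected fibration with $g_0=0$, $\ell=1$ and $c=3n$.

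The higher genus fiber $F$ of a simplified fibration over $S^2$ generates the fundamental group \cite{B1}. Since $H^2(X_n)=0$, the group $H^1(X_n)$ then embeds in $H^1(F)$ as an isotropic subgroup, and $F$ has genus at least $n$. Together with the products of a surface and $S^2$, this shows that no bound in Theorem~\ref{B} can be sublinear in $g_0$, $\ell$ or $c$.

Likewise, a fibration on $Y_n$ as in Theorem~\ref{disk} needs at least $n/2$ circles. So the round locus cannot be made connected in the relative setting.
\end{rk}

\subsection{Prescribed open books on the boundary} \

The following completes the proof of Theorem~\ref{A}.

\begin{thm}\label{openbook}
Given open books with connected pages on the components of $\partial X\ne\emptyset$, there is a broken Lefschetz fibration $X\to D$ inducing them, whose round image consists of concentric outward circles, with all Lefschetz values in the innermost disk.
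\end{thm}

\begin{proof}
If $\partial X$ is connected, combine (E2) with Theorem~\ref{disk}. Suppose that it has $n\ge2$ components, and choose a map $X\to D$ which induces the open books and is a bundle over an outer annulus. Each component has a section over this annulus.

Along each of these $n$ sections attach a copy of $Y$, as in Step~2 of the proof of Proposition~\ref{smoothing}. Place the fold circles of the $n$ copies at different radii within the annulus. This changes neither $X$ nor the open books.

Cut off the part lying over a smaller outer annulus which contains these $n$ outward circles. We are left with a connected manifold $X'$, with open books on its $n$ boundary components. The $i$--th of these has a section bounding a properly embedded disk $\delta_i$, namely a constant section of the torus bundle in the $i$--th copy of $Y$. These disks are disjoint.

For each $i\ge2$, connect $\delta_i$ to its own parallel copy of $\delta_1$ by a tube along an arc. We get disjoint, properly embedded annuli. Either relative orientation of the two disks can be matched by a tube, so we may assume that each annulus is a homotopy between two positively oriented sections.

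A collar of the part of $\partial X'$ over the boundary circle, together with neighborhoods of the annuli, is a cobordism made of $n-1$ round $1$--handles attached along pairs of sections. It therefore fibers over an annulus, with $n-1$ concentric outward circles \cite[\S2]{GK1}. Its complement is connected, has connected boundary, and carries there an open book whose page is the connected sum of the pages on $\partial X'$. Apply the connected case to this complement.
\end{proof}

\section{Simplifying indefinite fibrations over surfaces of positive genus}

In this section $X$ is closed, $\Sigma$ is closed of genus $h\ge1$, and $K=\ker f_*$. As $\Sigma$ is aspherical, maps to $\Sigma$ are determined up to homotopy by their effect on $\pi_1$.

\subsection{A stable fibration theorem} \

Call a regular fiber $F$ \emph{full} if it is connected and $\pi_1(F)\to K$ is onto. This depends only on the region over which $F$ lies. It is preserved on crossing a fold arc to its higher side, since the cobordism crossed is obtained from the higher fiber by attaching a $2$--handle.

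\begin{lem}\label{stableband}
Suppose that the fibers over the arc $\gamma$ in Lemma~\ref{band} are full. Then the band sum along $\gamma$ is the round image of an indefinite fibration on $X\,\#\,(S^2\times S^2)$ homotopic to $f_1$. Full fibers away from the band remain full.
\end{lem}

\begin{proof}
The circle $\kappa$ projects to an arc, so its class lies in $K$. By inserting a loop in a fiber into $\sigma_+$, we can make $\kappa$ null-homotopic, and hence unknotted. For one of the two framings, the surgery is a connected sum with $S^2\times S^2$. The trace of the surgery identifies the fundamental groups of its two ends, compatibly with the maps to $\Sigma$ and with the unchanged fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose first that the map is simplified. A Lefschetz fibration with connected fiber $F$ over a surface $\Sigma'$ has an exact sequence
\[\pi_1(F)\to\pi_1(\text{total space})\to\pi_1(\Sigma')\to1\]
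\cite[\S8.1]{GS}. This settles the case of empty round locus. Otherwise apply it over the higher side, which is $\Sigma$ minus a disk. The rest of the manifold is attached by killing the vanishing cycle of the fold and a lift of $\partial\Sigma'$. So the image of $\pi_1(F)$ is a normal subgroup with quotient $\pi_1(\Sigma)$, and $K$ is finitely generated.

Conversely, let $f_*$ be onto and let $k_1,\dots,k_d$ generate $K$. We keep the notation $f\colon X\to\Sigma$ after each homotopy or stabilization.

\step{1} \emph{One full fiber.}
By (E1) we may assume that $f$ is a fiber-connected indefinite fibration. Take a small disk $B$ of regular values, and tube $d$ times along constant sections over slightly larger disks. We get a fibration on $X'=X\,\#\,d(S^1\times S^3)$. The new free generators $e_1,\dots,e_d$ of $\pi_1(X')$ are represented in a fiber over $B$.

Put $\Sigma_0=\Sigma\setminus\Int B$, and let $X_0'$ be its preimage. Since the fibers are connected, $\pi_1(X_0')\to\pi_1(\Sigma_0)$ is onto. The kernel of the surjection $\pi_1(X_0')\to\pi_1(X')$ contains a lift of $\partial B$, so it maps onto the kernel of $\pi_1(\Sigma_0)\to\pi_1(\Sigma)$. Hence the classes $e_jk_j^{-1}$ are represented by disjoint circles in $X_0'$ whose images are null-homotopic in $\Sigma_0$.

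Perform surgery on these circles, extending the map with values in $\Sigma_0$. Homotopic circles in $X'$ are isotopic, so the new $2$--handles cancel the $d$ $1$--handles. We obtain a map on $X$, homotopic to $f$, which is a product over $B$ with full fiber. Its restriction over $\Sigma_0$ is still onto on $\pi_1$. Applying (E1) over $\Sigma_0$, we get a fiber-connected indefinite fibration with full fibers over $B$.

\step{2} \emph{Full fibers over a spine.}
Let $\Gamma\subset\Sigma$ be a wedge of $2h$ loops based in $B$, whose complement is a disk, in general position with respect to the singular values. A \emph{valley} is a subarc of an edge of $\Gamma$ which joins consecutive intersections with the round image and lies on the lower side of both.

Applying (M2) along a valley replaces a descent followed by an ascent with an ascent followed by a descent. After finitely many such moves, all ascents precede all descents on each edge. Every regular value on $\Gamma$ can then be reached from the vertex by ascents only, so its fiber is full.

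\step{3} \emph{No folds over a spine.}
Drag the vertex along an edge to a point of $\Gamma$ where the fiber genus is largest, with the other edges trailing parallel to that edge. The regular fibers over $\Gamma$ are still full, and the genus is now maximal at the vertex. So any edge which meets the round image contains a valley.

Apply Lemma~\ref{stableband} along this valley. This removes two intersections of $\Gamma$ with the round image. It keeps the fibers over $\Gamma$ full, and keeps the genus maximal at the vertex. After finitely many repetitions, $\Gamma$ misses all singular values.

\step{4} \emph{One circle.}
Apply Theorem~\ref{disk} over the disk complementary to a neighborhood of $\Gamma$. The round image now consists of concentric outward circles $C_1,\dots,C_r$, with $C_1$ outermost, and all regular fibers are full.

The lower side of $C_1$ is $\Sigma$ minus a disk. Cut it into a disk along $2h$ arcs, and apply Lemma~\ref{stableband} to each arc. This turns $C_1$ into an inward circle. Do the same with $C_2,\dots,C_r$ in turn, choosing the arcs to miss the disk bounded by the previous circle. We get concentric inward circles in a disk without Lefschetz values.

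Merge them into one outward circle by (M4), and push all Lefschetz values into it. The fibers outside it are full, so we can cut its lower side along $2h$ arcs once more. The result is simplified.
\end{proof}

\subsection{Obstructions to simplifying without stabilization} \

For a finitely generated group $K$, let $g(K)$ be the least genus of a closed oriented surface whose fundamental group maps onto $K$.

\begin{prop}\label{euler}
Let $f\colon X\to\Sigma$ be a fiber-connected indefinite fibration with embedded round image. If $K$ is finitely generated, then
\[\chi(X)\ge(2h-2)(2g(K)-2).\]
\end{prop}

\begin{proof}
Unsink the cusps, and remove thin annuli around the fold circles which are essential in $\Sigma$. Their preimages fiber over the circle, so they have Euler characteristic zero. The remaining pieces $\Sigma_i$ satisfy $\chi(\Sigma_i)\le0$ and $\sum\chi(\Sigma_i)=2-2h$.

All singular values in $\Sigma_i$ lie in a disk $B_i$. Let $X_i=f^{-1}(B_i)$, and let $F_i$ be a fiber over $\partial B_i$. Then
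\[\chi(X)=\sum_i\big(\chi(\Sigma_i)\chi(F_i)+\chi(X_i,F_i)\big).\]
It suffices to show that $\chi(X_i,F_i)\ge0$ and that $F_i$ is full. Let $\widetilde X\to\R^2$ be the pullback of $f$ to the universal cover of $\Sigma$, so that $\pi_1(\widetilde X)=K$.

Suppose that $0\ne\xi\in H^1(X_i;\Q)$ vanishes on $F_i$. Its restriction to $\partial X_i$ is pulled back from $\partial B_i$. So, placed on any one lift of $X_i$, the class $\xi$ extends to $\widetilde X$ by a class pulled back from the complement of a disk in $\R^2$. This extension vanishes on all other lifts of $X_i$. We get infinitely many independent classes in $H^1(K;\Q)$, which is impossible.

Thus $H^1(X_i,F_i;\Q)=0$. Since $\partial X_i$ is the union of two copies of $F_i\times[0,1]$, duality gives $H_3(X_i,F_i;\Q)=0$. Hence $\chi(X_i,F_i)=b_2(X_i,F_i)\ge0$.

For fullness we argue as in \cite{St}. Choose a simple closed curve in $\Sigma_i\setminus B_i$ which is essential in $\Sigma$. A lift of it cuts $\R^2$ into two half-planes, each of which contains a deck translate of any compact set. Their preimages $\widetilde X_\pm$ are connected and meet in $F_i\times\R$. A finite generating set of $K$ is carried by a compact connected set, which can be translated into either half. So both maps $\pi_1(\widetilde X_\pm)\to K$ are onto.

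Let $H$ be the image of $\pi_1(F_i)$ in $K$. By van Kampen's theorem, these two maps, followed by the two inclusions $K\to K*_HK$, fit together to a homomorphism $K\to K*_HK$. By their surjectivity, this homomorphism equals both inclusions. Therefore $H=K$.
\end{proof}

To violate this inequality, we need a non-abelian group which can be centralized using fewer than two relations per generator.

\begin{lem}\label{five}
Let $K$ be the alternating group $A_{11}$. There are five relations which hold in $K\times\langle a_1,a_2,b\rangle$ and which, in any group containing an image of $K$, imply that $a_1$, $a_2$ and $b$ centralize that image.
\end{lem}

\begin{proof}
Let $x_1=(1\ 2\ 3)$, $x_2=(4\ 5\cdots10)$ and $x=x_1x_2$, so that $x_1$ and $x_2$ are powers of $x$. Let $v_1=(4\ 5\ 11)$ and $v_2=(1\ 2\ 11)$, so that $v_i$ commutes with $x_i$. Choose $u_i\in K$ such that the cycle $y_i=u_ix_iu_i^{-1}$ moves $1$, $4$ and $11$.

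The subgroups $\langle x,y_i\rangle$ and $\langle x,v_1,v_2\rangle$ are transitive of prime degree, hence primitive, and they contain a $3$--cycle. By Jordan's theorem they equal $K$. Take the relations
\[[a_1,x]=[a_2,x]=[b,x]=1,\qquad (a_iu_ia_i^{-1})(bv_ib^{-1})=u_iv_i\quad(i=1,2).\]
Conjugate $x_i$ by the two sides of the last relation. Since $a_i$, $b$ and $v_i$ commute with $x_i$, we get $a_iy_ia_i^{-1}=y_i$. So $a_i$ centralizes $K$. The same relation then says that $b$ commutes with $v_i$, and so $b$ centralizes $K$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
(1) The manifold has $\chi=5-4h\le1$ and signature $1$. A simplified fibration with non-empty round locus, higher fiber $F$ and $n$ Lefschetz points has
\[\chi=\chi(\Sigma)\chi(F)+n+2\ge2,\]
because $F$ has positive genus. So the round locus would have to be empty. But the total space of a Lefschetz fibration is almost complex, so its Euler characteristic and signature add up to a multiple of $4$ \cite{GS}. Here they add up to $6-4h$.

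(2) We may assume $h\ge2$, by taking $C\ge1$. Fix a presentation of $K=A_{11}$ with two generators and $\rho$ relations. Cover the $2h$ standard generators of $\pi_1(\Sigma)$ by $\lceil2h/3\rceil$ triples, and apply Lemma~\ref{five} to each triple. This presents $K\times\pi_1(\Sigma)$ with $2h+2$ generators and $\rho+1+5\lceil2h/3\rceil$ relations.

Let $X$ be the double of an oriented $4$--dimensional $2$--handlebody realizing this presentation, and let $f$ induce the projection to $\pi_1(\Sigma)$. Then
\[\chi(X)=2\big(\rho-2h+5\lceil2h/3\rceil\big)\le 8h/3+2\rho+8 .\]
Since $K$ is not abelian, $g(K)\ge2$. If $f_m$ is homotopic to a fiber-connected indefinite fibration with embedded round image, then Proposition~\ref{euler} gives $\chi(X)+2m\ge4h-4$. Hence $m\ge2h/3-\rho-6$.
\end{proof}

\section{Constructions of simplified trisections}

A \emph{$(g,k)$--trisection map} of a closed $4$--manifold is a generic map to the disk with one definite fold circle along the boundary, and with an outward-directed indefinite part inside \cite{GK3,BS1}. In each of three sectors there are $g$ disjoint indefinite fold arcs, of which the innermost $g-k$ have one cusp each. Between the sectors, the arcs have no cusps but may cross.

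A \emph{relative trisection map} has a base diagram of the same shape without the definite fold, and induces an open book on the boundary \cite{Sa2}. Either kind of map is \emph{simplified} if it has no double points. The indefinite fold image then consists of concentric circles, the inner ones with three cusps each and the outer ones with none.

\begin{proof}[Proof of Theorem~\ref{E}]
For the first statement, start with the fibration of Theorem~\ref{openbook}. As in the proof of \cite[Theorem~7.1]{BS1}, wrinkle one Lefschetz value into a circle with three cusps, push the others inside it, and repeat until none is left. The result is a simplified relative trisection map.

For the second, remove a neighborhood of the definite fold. What is left is an outward-directed fibration over $D$ with spheres as boundary fibers. It is fiber-connected and has $p=1$. Apply Proposition~\ref{smoothing}, keeping the cusps.

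We get $g$ concentric Seifert circles. The $j$--th of them contains the $j$--th arc of each sector, so the innermost $g-k$ have three cusps each and the others have none. There are $c+1$ further circles outside, and one small inward circle at the center.

Removing the $c$ kinks creates $2c$ Lefschetz values. Apply flip and slip to the inward circle, and unsink one of its four cusps. Push the $2c+1$ Lefschetz values to the center, and wrinkle them one at a time as above. There are now $k+c+1$ circles without cusps and $g-k+2c+2$ circles with three cusps, so $g+3c+3$ circles in all. Putting back the definite fold gives the required trisection.
\end{proof}

\begin{rk}
We do not know whether the term $c$ is needed in Theorem~\ref{E}, or in the directed case of Theorem~\ref{B}; in Remark~\ref{optimal} the highest fiber genus grows with $c$. In particular, the question of Baykur and Saeki \cite{BS2}, whether every trisected $4$--manifold has a simplified trisection of the same genus, is not settled here. Nor do we know whether the phenomenon in Theorem~\ref{D}(2) occurs over bases of small positive genus.
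\end{rk}

\end{document}
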